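# Exactly ergodic cluster hierarchies and Parisi's RSB solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the cluster picture of van Mourik and Coolen, the spins of the Sherrington–Kirkpatrick model form groups with separate time-scales and temperatures, and Parisi's solution follows if every level of this hierarchy is assumed to be ergodic. We determine when that assumption can be met. At every temperature and field we construct hierarchies of at most $L$ slow clusters, holding a fraction $O(L^{-2})$ of the spins, for which the cluster free energy is exact and the overlap at each level concentrates exponentially. Throughout the phase of broken replica symmetry, no fraction of smaller order suffices. Parisi's solution is thus a limit of exactly solvable systems with finitely many ergodic levels.

---

Parisi's replica symmetry breaking (RSB) solution [1] of the Sherrington–Kirkpatrick (SK) model [2] is now established in great detail: its free energy [3,4], its ultrametric structure [5,6] and the uniqueness of its order parameter [7]. Following Zhou's result near the critical temperature [8], Lopatto has shown that the support of the Parisi measure is always an interval [9,10]. Hence no finite number of RSB steps is exact once the symmetry is broken.

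Van Mourik and Coolen [11] proposed a physical mechanism for this solution, in which clusters of slow, hot spins act as disorder for the faster ones. They assume ergodicity within each level, and recover the $L$-step Parisi formula when the slow fraction vanishes. Rigorous work on multi-temperature statistics has dealt with slow couplings and fields. It has produced a variational formula [12], conditions for RSB and for overlap gaps [13], and approximate concentration of overlaps on the levels of a fine, perturbed cascade [14]. To our knowledge it has left open whether finitely many levels can be *exactly* ergodic in a system arbitrarily close to the glassy SK model.

In this letter we prove that they can, and find the order of the smallest slow fraction that allows it. We begin with general properties of multi-temperature averages. We then apply them to the SK model, and obtain a necessary and sufficient condition for the cluster formula to be exact. Next we construct hierarchies that satisfy this condition, and show that their slow fraction has the optimal order. We end with the resulting physical picture and some open points.

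---

Let $y_1,\dots,y_r$ be independent variables, ordered from slow to fast, with exponents $0\le\nu_1\le\dots\le\nu_r=1$. An exponent is the ratio of the ambient to the effective temperature. For a function $\mathcal H(y)$ we put

$$Y_r=\mathcal H,\qquad Y_{k-1}=\nu_k^{-1}\log \mathbb E_{y_k}e^{\nu_kY_k},\qquad \mathcal F(\mathcal H)=Y_0. \tag{1}$$

Exponent zero means a plain (quenched) average. The multi-temperature measure $\langle\cdot\rangle$ has density $\prod_k e^{\nu_k(Y_k-Y_{k-1})}$, and $\partial_\lambda\mathcal F(\mathcal H+\lambda U)=\langle U\rangle$ at $\lambda=0$. We need three further properties.

First, $\mathcal F(\mathcal H+U)-\mathcal F(\mathcal H)$ is the recursion (1) applied to $U$, with the conditional laws of $\langle\cdot\rangle$. If all exponents are at least $\nu>0$, Jensen's inequality therefore gives

$$\mathcal F(\mathcal H+U)-\mathcal F(\mathcal H)\ge \nu^{-1}\log\langle e^{\nu U}\rangle. \tag{2}$$

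Second, suppose a standard Gaussian component $g$ of $y_j$ enters $\mathcal H$ as $gV$, with $V$ a function of spins. Integrating by parts against the density gives, as in [3],

$$\langle gV\rangle=\langle V^2\rangle-\sum_{k=j}^{r-1}(\nu_{k+1}-\nu_k)\langle VV'\rangle^{(k)}. \tag{3}$$

Here $\langle\cdot\rangle^{(k)}$ averages over two copies that share $y_1,\dots,y_k$ and are conditionally independent afterwards.

Third, a slow spin can be imitated by a strong slow field. Take a uniform spin $s=\pm1$ with exponent $m\in(0,1)$. Move it to the fastest level, put a standard Gaussian $g$ with exponent $m$ in its place, and add $Mgs$ to $\mathcal H$. Then $\mathcal F$ increases by

$$\tfrac12mM^2+(m^{-1}-1)\log2+\delta,\qquad m^{-1}\log\mathbb P(g<mM)\le\delta\le0. \tag{4}$$

For the upper bound, carry the sum over $s$ back to its original level, using $(a+b)^x\le a^x+b^x$ with $x\le1$ at each step, and then average over $g$. For the lower bound, keep only $s=\operatorname{sign}g$ and use the independence of $|g|$ and $\operatorname{sign}g$.

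---

We now turn to the SK model. With the factor $-\beta$ absorbed, its Hamiltonian is

$$H(\sigma)=\frac{\beta}{\sqrt{2N}}\sum_{i,j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i ,$$

where $\beta>0$, $h\in\mathbb R$ and the $g_{ij}$ are independent standard Gaussians. Unless stated otherwise, positive constants $c,C$ depend only on $\beta$ and $h$.

A *hierarchy with $L$ slow clusters* consists of numbers $0=m_0<m_1<\dots<m_{L+1}=1$ and a non-random partition of the sites into $I_0,\dots,I_L$, with $|I_\ell|/N\to\epsilon_\ell$ and $\epsilon_L>0$. Cluster $\ell$ has exponent $m_{\ell+1}$, and the slow fraction is $\epsilon=1-\epsilon_L$. The pressure is $p_N=N^{-1}\mathbb E\,\mathcal F(H)$. This is the model of [11] with normalised traces, which only removes the constant $\sum_\ell\epsilon_\ell m_{\ell+1}^{-1}\log2$. We write $\langle\cdot\rangle_\ell$ for the average over two copies that share the clusters $0,\dots,\ell-1$, and $R=N^{-1}\sum_i\sigma_i\sigma_i'$ for their overlap.

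The solution is built from a single-site problem. For $m,\tau\in[0,1]$ and a function $\zeta:[0,1]\to[0,2]$, let $\Phi$ solve the Parisi equation on $[0,\tau]$:

$$\partial_t\Phi+\tfrac{\beta^2}2(\Phi''+\zeta\Phi'^2)=0,\qquad \Phi(\tau,x)=\phi_m(x):=m^{-1}\log\cosh mx ,$$

with $\phi_0=0$. Let $dX_t=\beta^2\zeta\,\Phi'(t,X_t)\,dt+\beta\, dW_t$ with $X_0=h$, and put

$$\Psi_{m,\tau}(\zeta)=\Phi(0,h)+\tfrac{\beta^2}2\int_\tau^1\zeta\,dt,\qquad \Gamma_{m,\tau}(t)=\mathbb E\,\Phi'(t,X_t)^2 .$$

Let $\bar\Gamma_{m,\tau}$ equal $\Gamma_{m,\tau}$ for $t<\tau$ and $1$ for $t\ge\tau$. For a step function $\zeta$, $\Psi_{m,\tau}$ is the recursion (1) applied to $\sigma(h+\beta W_1)$. The increments of $W$ have exponents $\zeta(t)$, and the spin, with exponent $m$, is inserted at time $\tau$.

The usual theory of the Parisi equation [7,15–17] applies, since $\phi_m$ is convex with uniformly bounded derivatives. Along $X$, $\Phi'$ is a martingale and $\Phi''+2\Phi'^2$ is a submartingale. This bounds the first two derivatives, and the higher ones obey linear equations with bounded coefficients. Thus each $x$-derivative of $\Phi$ is bounded uniformly in $m,\tau,\zeta$, and is continuous in $(m,\zeta)\in[0,1]\times L^1$. The control representation [7]

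$$\Phi(0,h)=\sup_{|a|\le1}\mathbb E\Big[\phi_m\Big(h+\beta^2\!\int_0^\tau\!\zeta a\,dt+\beta W_\tau\Big)-\tfrac{\beta^2}2\int_0^\tau\!\zeta a^2dt\Big],$$

with $a$ adapted, shows that $\Psi_{m,\tau}$ is convex in $\zeta$. The Feynman–Kac formula gives

$$\frac{\delta\Psi_{m,\tau}}{\delta\zeta(t)}=\tfrac{\beta^2}2\bar\Gamma_{m,\tau}(t),\qquad \partial_\tau\Psi_{m,\tau}=\tfrac{\beta^2}2\,(m-\zeta(\tau))\,\mathbb E\cosh^{-2}(mX_\tau), \tag{5}$$

the latter for almost every $\tau$. Itô's formula gives

$$\Gamma'=\beta^2\mathbb E\Phi''^2,\qquad \Gamma''=A-\zeta B,\qquad A=\beta^4\mathbb E\Phi'''^2,\quad B=2\beta^4\mathbb E\Phi''^3, \tag{6}$$

where $A$ and $B$ are bounded and Lipschitz in $t$, uniformly in all parameters. For $\zeta\le1$ we also have

$$\Gamma\le\mathbb E\tanh^2(|h|+\beta^2+\beta|W_1|)=:1-c_0<1. \tag{7}$$

For $\tau=(\tau_0,\dots,\tau_L)$ define

$$P^\tau(\zeta)=\sum_{\ell=0}^L\epsilon_\ell\Psi_{m_{\ell+1},\tau_\ell}(\zeta)-\tfrac{\beta^2}2\int_0^1t\zeta\,dt,\qquad P(\zeta)=\max_\tau P^\tau(\zeta).$$

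If $\zeta$ is a distribution function, then by (5) the maximum is attained when $\zeta$ crosses the value $m_{\ell+1}$ at $\tau_\ell$. For $\epsilon=0$, $P$ is the Parisi functional. We denote its minimum by $p_{\rm SK}$ and its unique minimiser [7] by $\zeta_P$.

Given $0=q_{-1}\le q_0\le\dots\le q_L\le q_{L+1}=1$, let $\zeta_q=m_{\ell+1}$ on $[q_\ell,q_{\ell+1})$. Then $P(\zeta_q)$ is the expression obtained in [11] from the ergodicity assumption, in our normalisation and with a field added. For $\zeta=\zeta_q$, the function $\Gamma_{m_{a+1},\tau}(t)$, $t\le\tau$, does not depend on $\tau\in[q_a,q_{a+1}]$. We call it $\Gamma_a(t)$, and put

$$D_\ell(t)=\sum_{a<\ell}\epsilon_a+\sum_{a\ge\ell}\epsilon_a\Gamma_a(t)-t,\qquad 0\le t\le q_{\ell+1}.$$

We call a hierarchy *exact* if $\lim p_N=P(\zeta_q)$ for some $q$. We call it *ergodic* if moreover, for every $\ell$ and $\delta>0$,

$$\limsup_{N\to\infty}N^{-1}\log\mathbb E\langle\mathbf 1\{|R-q_\ell|\ge\delta\}\rangle_\ell<0. \tag{8}$$

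**Theorem 1.** *For every hierarchy, $p_N$ converges to $p=\min P$, the minimum being over distribution functions on $[0,1]$. For $q_0<\dots<q_L$, we have $p=P(\zeta_q)$ if and only if*

$$\int_{q_\ell}^uD_\ell(t)\,dt\le0\qquad\text{for all }\ell\text{ and all }u\in[q_{\ell-1},q_{\ell+1}]. \tag{9}$$

*If (9) is strict whenever $u\neq q_\ell$, the hierarchy is ergodic.*

**Theorem 2.** *Fix $\beta>0$ and $h\in\mathbb R$.*

*(i) For every large $L$ there is an ergodic hierarchy with at most $L$ slow clusters and $\epsilon\le CL^{-2}$.*

*(ii) Unless the Parisi measure is a single atom, every exact hierarchy with $L\ge1$ slow clusters has $\epsilon\ge cL^{-2}$.*

*(iii) Exact hierarchies satisfy $|p-p_{\rm SK}|\le C\epsilon$, and $\zeta_q\to\zeta_P$ in $L^1$ as $\epsilon\to0$.*

---

The formula for $p$ follows quickly from a known result. Make all spins fast, and let each spin of $I_a$, $a<L$, feel a field $Mg_i$, where $g_i$ is a standard Gaussian with exponent $m_{a+1}$. This is a convex multi-species model with cascade fields. By [18] and [19, Theorems 1.1 and 1.2], together with Guerra's bound [3], its pressure converges to

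$$\inf_\zeta\Big\{\sum_a\epsilon_a\Psi_a^M(\zeta)-\tfrac{\beta^2}2\int_0^1t\zeta\,dt\Big\}.$$

(References [18,19] work with minus the pressure.) The infimum is over step distribution functions. The term $\Psi^M_a$ is (1) applied to $\sigma(h+\beta W_1+Mg)$, with exponents $\zeta(t)$ for $dW_t$, $m_{a+1}$ for $g$ and $1$ for $\sigma$, and with $g$ absent for $a=L$.

Apply (4) to each slow spin on both sides. The constants cancel, and the errors per spin vanish as $M\to\infty$, uniformly in $N$ and $\zeta$. Hence $p_N\to\inf P$, and the infimum is attained by continuity and compactness.

To see that (9) is necessary, let $\zeta_q$ minimise $P$, and allow ties among the $q_\ell$ for the moment. Let $q_k=\dots=q_\ell$ be a maximal block of equal values. Two small variations preserve monotonicity.

- Raise $\zeta_q$ on $[u,q_k)$, where $u\ge q_{k-1}$. The times $\tau_a=q_a$ remain optimal, so (5) gives $\int_u^{q_k}D_k\ge0$.
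- Lower $\zeta_q$ on $[q_\ell,u)$, where $u\le q_{\ell+1}$. The times $\tau_a=q_{a+1}$ remain optimal, so $\int_{q_\ell}^uD_\ell\le0$.

Since $D_k(0)\ge0$ and $D_k(1)<0$ whenever the latter is defined, it follows that $q_\ell<1$ and $D_k(q_\ell)\ge0\ge D_\ell(q_\ell)$. But (7) gives $D_\ell-D_k\ge c_0\sum_{k\le a<\ell}\epsilon_a$. Ties therefore involve only levels with $\epsilon_a=0$, which can be deleted from $P$. This proves (9), and also

$$D_\ell(q_\ell)=0,\qquad D'_\ell(q_\ell)\le0. \tag{10}$$

Conversely, assume (9), and let $\zeta$ be any distribution function. Choose $\tau_\ell\in[q_\ell,q_{\ell+1}]$ with $\zeta\le m_{\ell+1}$ on $[q_\ell,\tau_\ell)$ and $\zeta\ge m_{\ell+1}$ on $(\tau_\ell,q_{\ell+1})$, taking $\tau_L=1$ and $\tau_{-1}=0$. By convexity and (5),

$$P(\zeta)\ge P^\tau(\zeta)\ge P(\zeta_q)+\tfrac{\beta^2}2\sum_\ell\int_{\tau_{\ell-1}}^{\tau_\ell}D_\ell\,(\zeta-\zeta_q)\,dt .$$

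On the $\ell$-th interval, $\zeta-\zeta_q$ is a positive superposition of functions $\mathbf 1_{[u,q_\ell)}$ and $-\mathbf 1_{[q_\ell,u)}$. Each of these contributes a non-negative amount by (9), so $\zeta_q$ is a minimiser.

---

To prove (8) we adapt the two-replica bound of Talagrand [4]; see also [17]. Assume that (9) is strict, and write $\zeta=\zeta_q$. All $\epsilon_a$ are then positive, because $D_a$ and $D_{a+1}$ have integrals of opposite signs over $[q_a,q_{a+1}]$.

Fix $\ell$ and $u\in[-1,1]$ with $u\ne q_\ell$. Consider two copies $\sigma,\sigma'$ in which the clusters $a<\ell$ are common, with exponents $m_{a+1}/2$, and the clusters $a\ge\ell$ are duplicated, with exponents $m_{a+1}$. At fixed disorder this pair system has $\mathcal F(H+H')=2\mathcal F(H)$, and its measure is $\langle\cdot\rangle_\ell$. Put

$$U=N\lambda(R-u)-\tfrac12N\beta^2(R-u)^2,\qquad S=\mathcal F(H+H'+U).$$

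It suffices to find $\lambda$ such that

$$\limsup N^{-1}\mathbb ES<2p. \tag{11}$$

Indeed, $S$ and $\mathcal F(H)$ are $C\sqrt N$-Lipschitz in the couplings. By Gaussian concentration and (2), $\langle e^{m_1U/2}\rangle_\ell$ is then exponentially small, outside an event of exponentially small probability. The same follows for $\langle\mathbf 1\{|R-u|\le\rho\}\rangle_\ell$ when $\rho$ is small, and a finite cover gives (8).

Let $\eta\ge0$ be a step function. Put $\nu(s)=\eta(s)/2$ for $s<|u|$ and $\nu(s)=\eta(s)$ for $s\ge|u|$, and assume that $\nu$ is non-decreasing and at most $1$. Give each site a pair of Brownian motions, with $dW'=\pm dW$ up to time $|u|$ (the sign being that of $u$) and independent increments afterwards. Let $Q(s)$ be their $2\times2$ covariance matrix.

Assign the exponent $\nu(s)$ to the increments and $0$ to the couplings. Insert each cluster $a$ at a time $\tau_a$ that keeps the whole sequence of exponents non-decreasing. Define $\mathcal H_t$ from $H+H'+U$ by multiplying the couplings by $\sqrt t$, multiplying the quadratic part of $U$ by $t$, and adding $\beta\sqrt{1-t}\sum_i(W_i(1)\sigma_i+W_i'(1)\sigma_i')$. Using (3) and completing squares,

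$$\frac{\partial_t\mathcal F(\mathcal H_t)}N=\frac{\beta^2}4\Big\{2\langle(R-u)^2\rangle-\sum_k(\nu_{k+1}-\nu_k)\langle\|\mathbf R-Q_k\|^2\rangle^{(k)}-\int_0^1\nu\,d\|Q\|^2\Big\}-\frac{\beta^2}2\langle(R-u)^2\rangle .$$

Here $\mathbf R$ is the matrix of overlaps between two pairs, $Q_k$ is the covariance of the increments they share, and $\|\cdot\|$ is the Frobenius norm. The first and last terms cancel, and $\int\nu\,d\|Q\|^2=4\int s\eta\,ds$. The sites decouple at $t=0$, so

$$\limsup N^{-1}\mathbb ES\le\sum_a\epsilon_aV_a(\lambda)-\lambda u-\beta^2\int_0^1s\eta\,ds, \tag{12}$$

where $V_a(\lambda)$ is (1) applied to $\sigma(h+\beta W_1)+\sigma'(h+\beta W_1')+\lambda\sigma\sigma'$ for one site of cluster $a$. Every variable common to both copies has a halved exponent. The Cauchy–Schwarz inequality, applied to each such variable in turn, gives

$$V_a(0)\le2\Psi_{m_{a+1},\tau_a}(\eta). \tag{13}$$

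At $\lambda=0$ the right side of (12) is therefore at most $2P^\tau(\eta)$. The following five cases cover all $u\ne q_\ell$. In the first four we take $\lambda=0$.

1. *$q_\ell<|u|\le q_{\ell+1}$.* Take $\eta=\zeta+\delta\mathbf 1_{[q_\ell,|u|)}$ and $\tau_a=q_{a+1}$, which is admissible for small $\delta>0$. Then $P^\tau(\eta)=p+\frac{\beta^2}2\delta\int_{q_\ell}^{|u|}D_\ell+o(\delta)<p$.

2. *$\ell\ge1$ and $q_{\ell-1}\le u<q_\ell$.* Take $\eta=\zeta-\delta\mathbf 1_{[u,q_\ell)}$ and $\tau_a=q_a$. Then $P^\tau(\eta)=p+\frac{\beta^2}2\delta\int_{q_\ell}^uD_\ell+o(\delta)<p$.

3. *$|u|>q_{\ell+1}$.* Take $\eta=\zeta$ and any admissible $\tau$. If $\tau_\ell\notin[q_\ell,q_{\ell+1}]$, then $P^\tau(\zeta)<p$ by (5). Otherwise the common increments on $(q_{\ell+1},|u|)$ are integrated before the spins of cluster $\ell$. They contribute $\frac{\beta^2}4(\sigma\pm\sigma')^2\int\zeta$, where (13) allows $\beta^2\int\zeta>0$. This contribution vanishes for half of the spin values, so (13) is strict for $a=\ell$.

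4. *$\ell\ge1$ and $u<q_{\ell-1}$.* Take $\eta=\zeta$. As in case 3 we may assume $\tau_{\ell-1}\in[q_{\ell-1},q_\ell]$. If $\tau_{\ell-1}>0$, the two fields $x,x'$ at that time differ almost surely. The common spin then gives $2\phi_{m_\ell}(\frac{x+x'}2)<\phi_{m_\ell}(x)+\phi_{m_\ell}(x')$. If $\tau_{\ell-1}=0$, then $q_0=0$ and $u<0$. The increments on $(0,|u|)$ cancel, and contribute $0$ in place of $\beta^2\int_0^{|u|}\zeta>0$. Either way (13) is strict for $a=\ell-1$.

5. *$\ell=0$ and $-q_0\le u<q_0$.* Take $\eta=\zeta$ and $\tau_a=q_{a+1}$. At $\lambda=0$ the right side of (12) equals $2p$, and its $\lambda$-derivative is $\gamma(u)-u$, where
$$\gamma(u)=\sum_a\epsilon_a\,\mathbb E\,\Phi_a'(q_0,x)\Phi'_a(q_0,x').$$
Here $\Phi_a$ is the solution for cluster $a$, and $x,x'$ are Gaussian with mean $h$, variance $\beta^2q_0$ and covariance $\beta^2u$. By Hermite expansion, $\gamma$ is a power series with non-negative coefficients. It is not affine, since $\Phi_a'$ is bounded and non-constant. On $[0,q_0]$ we have $\gamma(u)-u=D_0(u)$, so (10) gives $\gamma(q_0)=q_0$ and $|\gamma'|<1$ on $(-q_0,q_0)$. Hence $\gamma(u)>u$, and a small negative $\lambda$ lowers the bound.

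This establishes (11) and completes the proof of Theorem 1.

---

We next construct the hierarchies of Theorem 2(i). The idea is to attach a small cluster to each point of a grid of overlap values, and to determine its size and temperature self-consistently.

Let $n$ be large, $\Delta=1/n$ and $t_j=j\Delta$. We call $[t_{j-1},t_j)$ the $j$-th cell. Choose continuous functions $0\le\chi_j\le1$ that equal $1$ on $[t_{j-1},t_{j+1}]$ and vanish outside $(t_{j-2},t_{j+2})$. Let $\mu$ be a probability measure on $[0,1]$ with distribution function $\zeta$, and let $x_1,\dots,x_{n-1}\in[0,1]$. Define

$$w_j=\Delta+\int\chi_j\,d\mu,\qquad e_j=K\Delta^2w_j\min(1,x_j/\theta),\qquad e=\sum_je_j\le5K\Delta^2, \tag{14}$$

$$D(t)=(1-e)\Gamma_{1,1}(t)+\sum_je_j\bar\Gamma_{x_j,t_j}(t)-t,\qquad G(s)=\int_s^1D\,dt .$$

The function $G$ plays the part of the optimality function of Jagannath and Tobasco [15]. The constant $K=K(\beta,h)$ is fixed below, and $n$ is so large that $5K\Delta^2<c_0/2$ and $\Delta<c_0/4$.

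The cutoff $\theta$ depends on $n$ and is chosen as follows. For $m=\tau=1$ and $t>0$ we have $A(t)>0$, because $X_t$ has full support and $\Phi'$ is bounded and non-constant. By compactness there is $\kappa>0$ such that $A\ge4\kappa$ on $[\Delta/4,1]$ for every $\mu$. We take $\theta>0$ with $\theta\sup B\le\kappa/100$.

Map $(\mu,x)$ to the set of all $(\mu',x')$ such that $\mu'$ is supported on the minimisers of $G$, and $\mu[0,t_j)\le x_j'\le\mu[0,t_j]$ for each $j$. These sets are non-empty and convex. The graph of the map is closed, since $G$ depends continuously on $(\mu,x)$ in the uniform norm. The Kakutani–Fan–Glicksberg theorem gives a fixed point, which we use from now on.

By (7), $D<0$ on $[1-c_0/2,1]$, so the minimisers of $G$ lie in cells with $j\le n-1$. At $t_j$ the function $D$ jumps upwards by at least $c_0e_j$. Hence $t_j$ is not a minimiser if $e_j>0$. Since also $D(0)\ge0$, we have $D=0$ at every minimiser.

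The main step is to show that *each cell contains at most one minimiser*. Suppose that cell $j$ contains two, $a<b$. Then $D(a)=D(b)=0$ and $\int_a^bD=0$, so $D$ has a third zero in between.

Assume first that $x_j\ge\theta$, so that $e_j=K\Delta^2w_j$. On $[t_{j-1},t_{j+1})$ define $\tilde D$ as $D$, except that $\bar\Gamma_{x_j,t_j}$ is continued beyond $t_j$ by its left tangent line. Then $\tilde D$ has a Lipschitz derivative. By (6), the oscillation of $\tilde D''$ on this interval is at most

$$C\big(\Delta+\mu[t_{j-1},t_{j+1}]+e_j\big)\le Cw_j ,$$

with $C$ independent of $K$, $n$ and $\theta$. The three zeros now force $|\tilde D''|\le Cw_j$, and hence $|\tilde D|\le Cw_j\Delta^2$, throughout the interval. On $[t_j,t_{j+1})$ we have $D-\tilde D\ge e_j(c_0-C\Delta)\ge c_0e_j/2$ for large $n$. Therefore

$$G(b)-G(t_{j+1})=\int_b^{t_{j+1}}D\,dt\ge w_j\Delta^3\big(\tfrac12c_0K-2C\big).$$

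We fix $K$ so that this is positive, which contradicts the minimality of $b$.

Assume next that $x_j<\theta$. Then $\zeta<\theta$ on the cell. By (6), $D''\ge-\kappa/100$ there, and $D''\ge\kappa$ where $t\ge\Delta/4$. Let $s\in(a,b)$ maximise $D$ on $[a,b]$, so that $D(s)\ge0$ and $D'(s)=0$. If $s\ge\Delta/4$, then $D(b)>0$, which is false. Otherwise $j=1$, and Taylor's formula gives

$$D\ge-\kappa\Delta^2/200\ \text{ on }[s,\Delta),\qquad D\ge\kappa\Delta^2/40\ \text{ on }[\Delta/2,\Delta).$$

Thus $b<\Delta/2$ and $\int_b^\Delta D>0$, again contradicting the minimality of $b$.

It follows that $\mu$ consists of atoms $q_0<\dots<q_{L'}$ lying in distinct cells, with $L'<n$. Grid points $t_j\le q_0$ have $e_j=0$. Grid points $t_j>q_0$ have $e_j>0$, so they are not minimisers and $x_j=\zeta(t_j)$. We define a hierarchy by

$$m_{\ell+1}=\zeta(q_\ell),\qquad \epsilon_\ell=\sum_{j:\,q_\ell<t_j<q_{\ell+1}}e_j\quad(\ell<L'),$$

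and make all remaining spins fast. Then $\zeta=\zeta_q$, and $\epsilon\le5K/n^2$ by (14).

It remains to check that (9) is strict. On $[q_\ell,q_{\ell+1})$ we have $D_\ell\le D$, strictly so beyond the first grid point after $q_\ell$. For $q_\ell<u\le q_{\ell+1}$ this gives

$$\int_{q_\ell}^uD_\ell\,dt\le\int_{q_\ell}^uD\,dt=G(q_\ell)-G(u)\le0 .$$

If the last inequality is an equality, then $u$ is a minimiser in another cell. A grid point then lies strictly between $q_\ell$ and $u$, which makes the first inequality strict.

For $\ell\ge1$ and $q_{\ell-1}\le u<q_\ell$ the argument is the same. One uses $D\le D_\ell$ on $[q_{\ell-1},q_\ell)$, which is strict before the last grid point of that interval.

Finally, if $q_0>0$, then $D=D_0$ on $[0,q_0]$, and this function is strictly convex by (6). Minimality of $q_0$ gives $D_0(q_0)=0$ and $D_0'(q_0)\le0$, so $D_0>0$ on $[0,q_0)$.

By Theorem 1 the hierarchy is ergodic. Taking $n=L$ proves Theorem 2(i).

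---

Part (iii) is immediate. The functions $\Psi_{m,\tau}$ are uniformly bounded, so $P$ differs from the Parisi functional by at most $C\epsilon$, uniformly in $\zeta$. This bounds $|p-p_{\rm SK}|$. Compactness and the uniqueness of $\zeta_P$ give the convergence of the minimisers, uniformly over all hierarchies.

For part (ii) we use two known facts. The support of the Parisi measure is an interval, by [9] for $h=0$ and by [10] for $h\neq0$; under our hypothesis it is not a point. On this support, $\Gamma_{1,1}(t)=t$ when $\zeta=\zeta_P$ [15,16].

Take $m=\tau=1$ in (6). One more use of Itô's formula gives $A'=A_1+\zeta A_2$ and $B'=B_1+\zeta B_2$. The functions $A_i,B_i$ are expectations of polynomials in derivatives of $\Phi$, so they are bounded and continuous in $(t,\zeta)$. Put

$$\Theta(t;\zeta)=A_1+\zeta(t)(A_2-B_1)-\zeta(t)^2B_2 .$$

Where $\zeta$ is constant, $\Gamma_{1,1}'''=\Theta$. The same computation bounds $|\Gamma_a'''|$ there by a constant, for every cluster $a$.

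In the interior of the Parisi support we have $\Gamma_{1,1}''=0$ and $B>0$. So $\zeta_P=A/B$ is locally Lipschitz there, and $\Theta(t;\zeta_P)=B\zeta_P'$ is continuous. As $\zeta_P$ is strictly increasing, there are a compact interval $J$ in this interior and $b_0>0$ such that $\Theta(t;\zeta_P)\ge3b_0$ on $J$.

Now take an exact hierarchy, with ties deleted. If $\epsilon$ is smaller than some constant $\epsilon_*(\beta,h)$, then by (iii) $\zeta_q$ is close to $\zeta_P$, both in $L^1$ and uniformly on $J$. This has two consequences:

- The intervals $[q_\ell,q_{\ell+1}]\subset J$ with $\ell<L$ have total length at least $|J|/2$.
- On each of them, $D_\ell'''\ge2b_0\epsilon_L-C\epsilon\ge b_0$.

Let $[a,b]=[q_\ell,q_{\ell+1}]$ be one of these intervals, and $d_\ell$ its length. We use the trapezoid identity, which also serves in [9] to exclude gaps:

$$D_\ell(b)-D_\ell(a)=\tfrac12d_\ell\big(D'_\ell(a)+D_\ell'(b)\big)-\tfrac12\int_a^b(t-a)(b-t)D_\ell'''(t)\,dt .$$

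We have $D_\ell=D_{\ell+1}-\epsilon_\ell(1-\Gamma_\ell)$. Hence (10), at levels $\ell$ and $\ell+1$, gives

$$D_\ell(a)=0,\qquad D'_\ell(a)\le0,\qquad D_\ell(b)\ge-\epsilon_\ell,\qquad D_\ell'(b)\le C\epsilon_\ell .$$

Substituting, $-\epsilon_\ell\le C\epsilon_\ell-b_0d_\ell^3/12$, that is,

$$\epsilon_\ell\ge c\,(q_{\ell+1}-q_\ell)^3. \tag{15}$$

There are at most $L$ such intervals, so Hölder's inequality gives $\epsilon\ge c(|J|/2)^3L^{-2}$. For $\epsilon\ge\epsilon_*$ the claim is trivial. This completes the proof of Theorem 2.

---

The physical picture is as follows. Each slow cluster pins the order parameter to a plateau, whose height is the ratio of the ambient temperature to its own. In the full RSB region a plateau is unstable against further symmetry breaking, and by (15) it can be held only by a cluster whose size is at least of the order of the cube of its width. Sizes of total order $L^{-2}$ are enough to hold all plateaus at once. The overlap of two copies is then fixed, up to exponentially rare events, by the level at which they separate, so the ultrametric tree is the tree of slow configurations. As $L\to\infty$, the weights $m_{\ell+1}-m_\ell$ placed at the overlaps $q_\ell$ converge to the Parisi measure.

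The order of limits matters. If the slow fraction is sent to zero at fixed $L$, as in [11], the cluster formula ceases to be exact everywhere in the RSB phase. Along suitable hierarchies with $\epsilon$ of order $L^{-2}$ it stays exact, and the ergodicity assumption becomes a theorem.

Several points remain open. We have not matched the constants in Theorem 2, nor bounded the highest effective temperature that the construction uses. Our clusters are chosen independently of the couplings, and their separation of time-scales is part of the definition of the model. Whether a single-temperature dynamics selects such clusters by itself is not decided here.

---

**References**

[1] G. Parisi, Phys. Rev. Lett. **43** (1979) 1754.

[2] D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. **35** (1975) 1792.

[3] F. Guerra, Commun. Math. Phys. **233** (2003) 1.

[4] M. Talagrand, Ann. Math. **163** (2006) 221.

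[5] D. Panchenko, Ann. Math. **177** (2013) 383.

[6] P. M. Aronow and P. Lopatto, *Overlap structure of mixed even p-spin models*, arXiv:2609.17442.

[7] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335** (2015) 1429.

[8] Y. Zhou, *Existence of full replica symmetry breaking for the Sherrington–Kirkpatrick model at low temperature*, arXiv:2504.00269.

[9] P. Lopatto, *Full replica symmetry breaking in the Sherrington–Kirkpatrick model*, arXiv:2607.11756.

[10] P. Lopatto, *Parisi measure of the Sherrington–Kirkpatrick model with external field*, arXiv:2610.00127.

[11] J. van Mourik and A. C. C. Coolen, *Cluster derivation of Parisi's RSB solution for disordered systems*, cond-mat/0009151; see also cond-mat/0007313.

[12] P. Contucci and E. Mingione, *A multi-scale spin-glass mean-field model*, arXiv:1804.00629.

[13] F. Camilli, P. Contucci, E. Mingione and D. Tantari, *On the phase diagram of the multiscale mean-field spin-glass*, arXiv:2412.00992.

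[14] J.-C. Mourrat, Probab. Math. Phys. **2** (2021) 281.

[15] A. Jagannath and I. Tobasco, Proc. Amer. Math. Soc. **144** (2016) 3135; Probab. Theory Relat. Fields **167** (2017) 615.

[16] A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields **161** (2015) 817.

[17] W.-K. Chen, Ann. Probab. **45** (2017) 3929.

[18] H.-B. Chen and J.-C. Mourrat, *On the free energy of vector spin glasses with non-convex interactions*, arXiv:2311.08980.

[19] H.-B. Chen, *On free energy of non-convex multi-species spin glasses*, arXiv:2411.13342.
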